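\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Err}{Err}
\newtheorem*{THM}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Jets of Asymptotically Maximal Rank along Plane Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a foliation of degree \(\delta\geq2\) of the complex projective plane, and finitely many points on non-algebraic leaves. A count of parameters produces curves of degree \(D\) whose total order of contact with the leaves at these points is about \(D^{2}/2\), whereas B\'ezout's theorem only excludes orders above about \(D^{2}\). We prove that, for every foliation, the count of parameters gives the right constant as soon as the contact is spread away from curves of bounded degree, and we prove the matching interpolation estimate. Without any assumption on the position of the points, and in particular at a single point, we lower the constant of B\'ezout from \(1\) to \(1-1/(2\delta)\).

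The proof truncates the free resolution of an ideal of jets, lets the foliation act on the truncated module as a connection, and compares the degree of a determinant with the poles of this connection.

\medskip
\noindent\textit{Keywords:} Multiplicity estimates, holomorphic foliations, curvilinear jets, Hilbert functions, maximal rank.
\end{abstract}
\subjclass{32S65, 11J81, 13D40, 14C20}
\maketitle

\section*{Introduction}

A \textsl{multiplicity estimate} bounds the order to which a polynomial can vanish along a solution of an algebraic differential equation. Such estimates supply the non-vanishing step of many transcendence proofs, and they are also used in control theory. Their order of magnitude is known in great generality. We are concerned here with their leading constant, for equations in the plane.

Let \(S=\bigoplus_{D}S_{D}=\C[x_{0},x_{1},x_{2}]\). A \textsl{foliation of degree \(\delta\)} of \(\P^{2}\) is given by a vector field
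\[
  \xi=A_{0}\frac{\partial}{\partial x_{0}}+A_{1}\frac{\partial}{\partial x_{1}}+A_{2}\frac{\partial}{\partial x_{2}},
  \qquad A_{i}\in S_{\delta}.
\]
Polynomial vector fields of degree \(\delta\) on \(\C^{2}\) correspond to \(A_{0}=0\). We assume \(\delta\geq2\) and put \(e=\delta-1\), so that \(\xi\) is a derivation of \(S\) raising degrees by \(e\).

For \(p\in\P^{2}\), choose a lift \(\tilde p\in\C^{3}\) and let \(\gamma_{p}(z)\) be the integral curve of \(\xi\) with \(\gamma_{p}(0)=\tilde p\). Write \(\ord_{p}P\) for the order of \(P\circ\gamma_{p}\) at \(z=0\). We call \(p\) \textsl{transcendental} if \(\xi(\tilde p)\) is not proportional to \(\tilde p\) and \(\ord_{p}P<\infty\) for every nonzero form \(P\). In other words, \(p\) is a regular point whose leaf is not algebraic.

A \textsl{weight} is a family \(m=(m_{p})\) of nonnegative integers, supported on a finite set of transcendental points. Let \(s(m)\) be the number of points in its support, let \(m(Y)=\sum_{p\in Y}m_{p}\) be the \textsl{mass} of a subset \(Y\subset\P^{2}\), and let \(\abs{m}\) be the total mass. The object of our study is the map taking jets along the leaves:
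\[
  \ev_{m,D}\colon S_{D}\longrightarrow\bigoplus_{p}\C[z]/(z^{m_{p}}),
  \qquad
  P\longmapsto(P\circ\gamma_{p})_{p}.
\]

\subsubsection{The count of parameters and the bound of B\'ezout.}
The map \(\ev_{m,D}\) has a kernel whenever \(\abs{m}<\binom{D+2}{2}\). Conversely, let \(P\) be an irreducible form in this kernel, with \(m\neq0\). Then \(P\) and \(\xi P\) are coprime and both vanish to order at least \(m_{p}-1\) along the leaf through \(p\), so that
\[
  \abs{m}\leq D(D+\delta-1)+s(m).
\]
Reducible forms are treated factor by factor. For a fixed set of points, the threshold for injectivity thus lies between \((\frac12+o(1))D^{2}\) and \((1+o(1))D^{2}\). The problem is to close this gap for a \emph{given} foliation at \emph{given} points, so that no genericity is available.

\begin{THM}
Let \(\xi\) be any foliation of degree \(\delta\geq2\) of \(\P^{2}\), let \(m\) be a nonzero weight and let \(D\geq1\).
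\begin{itemize}
  \setlength\itemsep{.7em}
  \item{\normalfont(\textsl{Spread} jets)}
  For every \(\varepsilon>0\) there is an integer \(N\), depending only on \(\delta\) and \(\varepsilon\), with the following property. Suppose that \(s(m)\leq D/N\), and that \(m(C)\leq D^{2}/N\) for every curve \(C\) of degree at most \(N\). Then
  \[
    \ev_{m,D}\text{ is }
    \begin{cases}
      \text{injective}&\text{if }\abs{m}\geq(\frac12+\varepsilon)D^{2},\\
      \text{surjective}&\text{if }\abs{m}\leq(\frac12-\varepsilon)D^{2}.
    \end{cases}
  \]
  \item{\normalfont(\textsl{Arbitrary} jets)}
  If \(\ev_{m,D}\) is not injective, then
  \[
    \abs{m}\leq\Bigl(1-\frac{1}{2\delta}\Bigr)D^{2}+5\,s(m)\,D+10\,(\delta-1)\,D^{3/2}.
  \]
\end{itemize}
\end{THM}

The constant \(\frac12\) is optimal in both directions, by the count of parameters. Some restriction on \(s(m)\) is needed, as the \(D^{2}\) simple points of a complete intersection show. Proposition~\ref{prop:effective} below is an explicit form of the injectivity statement.

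In applications one often fixes a set \(\Sigma\) of \(s\) transcendental points and lets the degree grow. Put
\[
  c(\Sigma)=\limsup_{D\to\infty}\ \frac{s}{D^{2}}\max_{0\neq P\in S_{D}}\ \min_{p\in\Sigma}\ \ord_{p}P,
  \qquad
  \omega(\Sigma)=s\,\inf_{C}\frac{\deg C}{\sum_{p\in\Sigma}\mult_{p}C}.
\]
The infimum runs over the curves meeting \(\Sigma\); it is the Seshadri constant of \(\O_{\P^{2}}(1)\) at \(\Sigma\).

\begin{corollary}\label{cor:fixed}
One always has \(\frac12\leq c(\Sigma)\leq1-\frac{1}{2\delta}\). If \(\alpha=(\delta-1)/\omega(\Sigma)\) is at most \(1\), then
\[
  c(\Sigma)\leq\frac12+\frac{\alpha}{2}\Bigl(1+\log\frac1\alpha\Bigr).
\]
In particular, if \(\Sigma\) varies in a fixed compact piece of a non-algebraic leaf, then \(c(\Sigma)\to\frac12\) as \(s\to\infty\), wherever the points are placed.
\end{corollary}

These results do not settle the problem of the leading constant in full. We do not know whether \(c(\Sigma)=\frac12\) for every fixed \(\Sigma\), in particular for a single point. Our method is also confined to dimension two.

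\subsubsection{State of the art.}
Bounds of B\'ezout type for the contact of a plane curve with a trajectory go back to Gabrielov, Lion and Moussu \cite{GLM} and to Risler \cite{Ri}. In dimension \(n\), Nesterenko \cite{Ne1,Ne2} proved estimates of the form \(O(D^{n})\), at one or several points, under his \(D\)-property. Gabrielov \cite{Ga} and Binyamini \cite{Bi1,Bi2} improved the dependence on \(n\), and Binyamini and Salant \cite{BS} recently obtained bounds of the optimal order for the number of zeros on a compact piece of trajectory. These estimates are sharp up to a multiplicative constant, which they leave undetermined.

The count of parameters is known to be sharp when the equation has a linear structure. For \(\delta=1\) and one point, this is because the forms of degree \(D\) restrict to solutions of a single linear equation of order \(\binom{D+2}{2}\) with constant coefficients. For Riccati equations, the estimates of Shidlovskii \cite{Sh} and of Bertrand and Beukers \cite{BB} have the optimal constant when the degree in the independent variable is much larger than the degree in the unknown. When the two degrees are comparable, their error term is as large as the main term. We know of no earlier bound with leading constant less than \(1\) that holds for all foliations of a given degree \(\delta\geq2\).

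Two classical ideas enter the proof. The first is Shidlovskii's use of a determinant built from the successive derivatives of a form of high order. The second is the study of a finite subscheme of \(\P^{2}\) through the growth of its Hilbert function and the low degree part of its resolution, as in the work of Davis \cite{Da} and of Ellia and Peskine \cite{EP}.

\subsubsection{Organization of the paper.}
In \S1, we attach to an ideal of jets a family of truncated modules, on which \(\xi\) acts. The Hilbert function of the ideal bounds the degrees of their submodules.

In \S2, we use the derivatives of a form \(P\) of high order to construct a second form \(\Delta\). At each point, either \(\Delta\) has almost the same order as \(P\) along the leaf, or \(\Delta\) has a large multiplicity.

In \S3, a descent on the degree shows that \(\deg\Delta\) cannot be small. This controls the Hilbert function, and the Main Theorem follows.

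\section{Truncated Ideals of Jets}

Throughout, \(x_{+}=\max(x,0)\). For a weight \(m\) and an integer \(k\geq0\), we write \((m-k)_{+}\) for the weight with entries \((m_{p}-k)_{+}\). Let \(I(m)\subset S\) be the homogeneous ideal whose part of degree \(t\) is \(\ker\ev_{m,t}\). Since \((\xi P)\circ\gamma_{p}=(P\circ\gamma_{p})'\), one has
\[
  \xi\,I(m)\subset I\bigl((m-1)_{+}\bigr).
\]
For the same reason, a form \(C\) that vanishes at a transcendental point \(p\) satisfies \(\ord_{p}\xi C=\ord_{p}C-1\), and therefore does not divide \(\xi C\).

\subsubsection{Hilbert functions.}
The leaves are smooth at the points considered, so \(I(m)\) is the saturated ideal of a curvilinear scheme of length \(\abs{m}\). For \(t\geq0\) set
\[
  g_{m}(t)=\dim I(m)_{t}-\dim I(m)_{t-1},
  \qquad
  h_{m}(t)=t+1-g_{m}(t).
\]

\begin{lemma}\label{lem:hilbert}
The function \(h_{m}\) has the following properties.
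\begin{enumerate}[label={\upshape(\roman*)}]
  \item One has \(0\leq h_{m}(t)\leq t+1\) and \(\sum_{t}h_{m}(t)=\abs{m}\). The map \(\ev_{m,D}\) is surjective if \(h_{m}(t)=0\) for all \(t>D\).
  \item If \(m'\leq m\), then \(h_{m'}\leq h_{m}\).
  \item If \(I(m)_{D}\neq0\), then \(D\geq h_{m}(D)\geq h_{m}(D+1)\geq\dotsb\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\ell\) be a linear form vanishing at no point of the support of \(m\). Then \(I(m)\cap\ell S=\ell I(m)\). Hence \(g_{m}(t)=\dim\bar I_{t}\), where \(\bar I\) is the image of \(I(m)\) in \(S/\ell S\simeq\C[u,v]\). This gives (ii) and the first inequalities of (i). The rank of \(\ev_{m,D}\) is \(\sum_{t\leq D}h_{m}(t)\), and it equals \(\abs{m}\) for large \(D\), which gives the rest of (i).

If \(I(m)_{D}\neq0\), divide a nonzero element by the largest possible power of \(\ell\). This shows that \(\bar I\) is nonzero in some degree at most \(D\), hence in every degree \(t\geq D\). A nonzero space \(W\) of binary forms of given degree satisfies \(\dim(uW+vW)>\dim W\), whence (iii).
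\end{proof}

\subsubsection{Truncation.}
The ideal \(I=I(m)\) is saturated and defines a finite scheme, so it has a graded free resolution of length at most one \cite[Chapter~3]{Ei}:
\[
  0\longrightarrow\bigoplus_{j}S(-b_{j})\longrightarrow\bigoplus_{i}S(-a_{i})\longrightarrow I\longrightarrow0.
\]
For an integer \(t\), keep only the summands generated in degree at most \(t\). They form a subcomplex, and we define the \textsl{truncated module} \(E=E(m,t)\) by
\begin{equation}\label{eq:res}
  0\longrightarrow\bigoplus_{b_{j}\leq t}S(-b_{j})\longrightarrow\bigoplus_{a_{i}\leq t}S(-a_{i})\longrightarrow E\longrightarrow0.
\end{equation}
There is a natural map \(\sigma\colon E\to I\subset S\), which is bijective in degrees at most \(t\). For a form \(Q\in I\) of degree at most \(t\), let \([Q]\in E\) be its preimage. Then \(f[Q]=[fQ]\) for every form \(f\) with \(\deg(fQ)\leq t\).

Let \(\K\) be the field of fractions of \(S\). The point of the construction is that \(E\otimes\K\) may have dimension greater than one. Thus \(E\) remembers that two elements of \(I\) satisfy no relation of low degree.

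\subsubsection{Degrees of submodules.}
To a finitely generated graded torsion \(S\)-module \(M\) we attach the form
\[
  \Delta(M)=\prod_{\pi}\pi^{\operatorname{length}M_{(\pi)}},
\]
where \(\pi\) runs over the irreducible forms up to scalars. It is multiplicative in exact sequences, and its degree is the first Chern class of the associated sheaf \(\widetilde M\) on \(\P^{2}\).

\begin{lemma}\label{lem:degree}
Let \(L\subset E(m,t)\otimes\K\) be an \(S\)-submodule generated by finitely many classes \([Q]\). Suppose that \(r\) of these generators, of degrees \(d_{1},\dotsc,d_{r}\leq t\), form a basis of the \(\K\)-span of \(L\), and let \(L'\) be the free \(S\)-module that they generate. Then
\[
  g_{m}(t)\geq\deg\Delta(L/L')+\sum_{i=1}^{r}(t+1-d_{i}).
\]
\end{lemma}

\begin{proof}
Let \(\rho\geq r\) be the rank of \(E\), and let \(\mathcal{E}=\widetilde E(t)\). By \eqref{eq:res},
\[
  g_{m}(t)=\sum_{a_{i}\leq t}(t+1-a_{i})-\sum_{b_{j}\leq t}(t+1-b_{j})=c_{1}(\mathcal{E})+\rho.
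\]
The sheaf \(\mathcal{E}\) is globally generated, and \(\widetilde L(t)\) is a subsheaf of \(\mathcal{E}/\mathrm{torsion}\). Torsion sheaves and globally generated sheaves on \(\P^{2}\) have nonnegative first Chern class. Applying this to the torsion of \(\mathcal{E}\) and to the quotient of \(\mathcal{E}/\mathrm{torsion}\) by \(\widetilde L(t)\), we get \(c_{1}(\widetilde L(t))\leq c_{1}(\mathcal{E})\). Finally, \(c_{1}(\widetilde L(t))=\deg\Delta(L/L')+\sum_{i}(t-d_{i})\).
\end{proof}

\subsubsection{Differentiation.}
The derivation \(\xi\) does not act on a single truncated module, but it carries each one to the next.

\begin{lemma}\label{lem:connection}
Let \(E=E(m,t)\) and \(E'=E((m-1)_{+},t+e)\). There are a \(\K\)-linear map \(\tau\) and an additive map \(\nabla\), both from \(E\otimes\K\) to \(E'\otimes\K\), such that
\[
  \tau[Q]=[Q],\qquad\nabla[Q]=[\xi Q],\qquad\nabla(fv)=\xi(f)\,\tau(v)+f\,\nabla v
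\]
for all forms \(Q\in I(m)\) of degree at most \(t\), all \(f\in\K\) and all \(v\in E\otimes\K\). Moreover, \(\sigma\circ\tau=\sigma\) and \(\sigma\circ\nabla=\xi\circ\sigma\).
\end{lemma}

\begin{proof}
Let \(Q_{i}\) be the generators of \(I(m)\) that occur in \eqref{eq:res}. On the free module \(\bigoplus_{a_{i}\leq t}S(-a_{i})\), define maps to \(E'\) by
\[
  \tau\bigl((f_{i})_{i}\bigr)=\sum_{i}f_{i}[Q_{i}],
  \qquad
  \nabla\bigl((f_{i})_{i}\bigr)=\sum_{i}\bigl(\xi(f_{i})[Q_{i}]+f_{i}[\xi Q_{i}]\bigr).
\]
If \((f_{i})_{i}\) is homogeneous of degree at most \(t\) and \(Q=\sum f_{i}Q_{i}\), these two elements have degree at most \(t+e\), so they equal \([Q]\) and \([\xi Q]\). In particular both maps vanish on the defining relations of \(E\). By the Leibniz rule they vanish on the multiples of these relations, and they descend to \(E\). They extend to \(E\otimes\K\) by \(\tau(v/f)=\tau(v)/f\) and \(\nabla(v/f)=\nabla(v)/f-\xi(f)\tau(v)/f^{2}\). The identities involving \(\sigma\) hold on the generators, hence everywhere.
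\end{proof}

\section{Construction of the Auxiliary Determinant}

\subsubsection{A guiding computation.}
Suppose that a form \(P\) satisfies a relation
\[
  a\,\xi^{2}P=b\,\xi P+c\,P,\qquad a,b,c\in S,
\]
and that \(\ord_{p}P=\mu\geq2\). The right-hand side has order at least \(\mu-1\), while \(\xi^{2}P\) has order exactly \(\mu-2\). Hence \(a(p)=0\). Solving for \(\xi^{2}P\) therefore creates a pole through every point of high contact, and one expects each further derivative to make this pole worse.

This alone proves nothing, because there may be several such relations whose leading coefficients have no common factor. We shall see that in this case the determinant of the module spanned by the derivatives of \(P\) vanishes along the leaf almost as much as \(P\) does.

\subsubsection{Statement and plan.}
Here is the result of this section.

\begin{proposition}\label{prop:key}
Let \(1\leq D\leq T\) be integers and put \(w=\lceil2\sqrt T\rceil\). Let \(m\) be a weight, let \(m^{*}=(m-5T)_{+}\), and let \(P\in I(m)\) be a nonzero form of degree \(D\). For every integer \(J\) with \(w\leq J\leq w+T/e\), there is a nonzero form \(\Delta\) with the two following properties.
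\begin{enumerate}[label={\upshape(\Alph*)}]
  \item At every point \(p\) of the support of \(m\),
  \[
    \mult_{p}\Delta\geq J-w+1
    \qquad\text{or}\qquad
    \ord_{p}\Delta\geq m_{p}-w.
  \]
  \item At least one of the following statements holds for all \(t\geq D+(J+2w)e\):
  \begin{enumerate}[label={\upshape(B\arabic*)}]
    \item \(h_{m^{*}}(t)\leq D-\deg\Delta-Je\);
    \item \(h_{m^{*}}(t)\leq D-\deg\Delta\), and \(\Delta=P/\gcd(P,\xi P,\dotsc,\xi^{J}P)\).
  \end{enumerate}
\end{enumerate}
\end{proposition}

The proof has three steps.
\begin{enumerate}[label={\itshape\alph*.}]
  \item We choose a truncation in which the classes of \(P,\xi P,\dotsc,\xi^{J}P\) span a differential module of rank at most \(w\).
  \item We define \(\Delta\) as the index of a free submodule in the lattice generated by these classes. Lemma~\ref{lem:degree} then gives (B).
  \item We examine whether the lattice grows near \(p\) each time a derivative is added. This gives (A).
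\end{enumerate}
We shall use the inequalities \(2\leq w\leq2T\), \(w\leq3\sqrt T\) and \(w(w-1)\geq w^{2}/2\geq2T\).

\subsubsection{A differential module of small rank.}
For \(j=0,\dotsc,w\), put
\[
  m^{j}=(m-J-j)_{+},\qquad t_{j}=D+(J+w+j)e,\qquad E^{j}=E(m^{j},t_{j}).
\]
Since \(J+w\leq2w+T\leq5T\), we have \(m^{*}\leq m^{j}\). For \(0\leq i\leq J\), the form \(\xi^{i}P\) lies in \(I(m^{j})\) and has degree \(D+ie\leq t_{j}-we\). Let \(V^{j}\subset E^{j}\otimes\K\) be the span of the classes \([\xi^{i}P]\), \(0\leq i\leq J\), and let \(r_{j}\) be its dimension.

The map \(\tau\) of Lemma~\ref{lem:connection} sends \(V^{j}\) onto \(V^{j+1}\), and \(\sigma[P]=P\neq0\). Hence \(r_{0}\geq r_{1}\geq\dotsb\geq r_{w}\geq1\). Applying Lemma~\ref{lem:degree} to a basis of \(V^{0}\) chosen among these classes, we find
\[
  r_{0}\,(we+1)\leq g_{m^{0}}(t_{0})\leq t_{0}+1\leq2T+2we+1<(w+1)(we+1).
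\]
Thus \(r_{0}\leq w\), and there is an index \(j<w\) with \(r_{j}=r_{j+1}\). Fix it, and identify \(V^{j}\) with \(V^{j+1}\) by means of \(\tau\). Write \(V\) for this space, \(r\) for its dimension, and \(v_{i}=[\xi^{i}P]\in V\).

Since \(r\leq w\leq J\), there is a least \(r'\leq J\) such that \(v_{r'}\) lies in the span \(W\) of \(v_{0},\dotsc,v_{r'-1}\). We have \(\nabla v_{i}=v_{i+1}\) for \(i<J\), so the Leibniz rule gives \(\nabla W\subset W\). By induction on \(i\), all of \(v_{0},\dotsc,v_{J}\) lie in \(W\). Therefore \(W=V\) and \(r'=r\).

To sum up, \(V\) is a \(\K\)-vector space with basis \(v_{0},\dotsc,v_{r-1}\), where \(1\leq r\leq w\). It carries an additive map \(\nabla\colon V\to V\) and a nonzero linear form \(\sigma\colon V\to\K\) satisfying
\[
  \nabla(fv)=\xi(f)v+f\nabla v,
  \qquad
  \sigma\circ\nabla=\xi\circ\sigma,
  \qquad
  \sigma(v_{i})=\xi^{i}P.
\]

\subsubsection{The determinant and its degree.}
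For \(r-1\leq i\leq J\), define
\[
  L_{i}=Sv_{0}+\dotsb+Sv_{i}\subset V,
  \qquad
  \Delta_{i}=\Delta(L_{i}/L_{r-1}),
  \qquad
  \Delta=\Delta_{J}.
\]
Then \(\Delta_{r-1}=1\). For \(i<J\), one has \(\nabla L_{i}\subset L_{i+1}\), and the quotient \(\Delta_{i+1}/\Delta_{i}\) is the form \(\Delta(L_{i+1}/L_{i})\).

\begin{proof}[Proof of {\upshape(B)}]
Let \(t\geq D+(J+2w)e\), so that \(t\geq t_{j}\geq D\). By Lemmas~\ref{lem:hilbert} and~\ref{lem:degree},
\[
  h_{m^{*}}(t)\leq h_{m^{j}}(t)\leq h_{m^{j}}(t_{j})
  \leq t_{j}+1-\deg\Delta-\sum_{i=0}^{r-1}(t_{j}+1-D-ie).
\]
All terms of the sum are positive. If \(r\geq2\), we keep the first two and obtain
\[
  h_{m^{*}}(t)\leq2D+e-1-t_{j}-\deg\Delta\leq D-Je-\deg\Delta,
\]
which is (B1). If \(r=1\), we obtain \(h_{m^{*}}(t)\leq D-\deg\Delta\). In this case \(\sigma\) is injective, and it identifies \(L_{0}\subset L_{J}\) with the ideals \((P)\subset(P,\dotsc,\xi^{J}P)\). This gives the value of \(\Delta\) stated in (B2).
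\end{proof}

\subsubsection{Vanishing of the determinant.}
Fix a transcendental point \(p\), and let \(\O\subset\K\) be the local ring of \(\C^{3}\) at \(\tilde p\). The derivation \(\xi\) and the function \(\ord_{p}\) extend to \(\O\).

\begin{lemma}\label{lem:regular}
Let \(r-1\leq i<J\). If the form \(\Delta_{i+1}/\Delta_{i}\) does not vanish at \(p\), then \(\Delta_{i}\) belongs to the ideal of \(\O\) generated by \(P,\xi P,\dotsc,\xi^{r-1}P\).
\end{lemma}

\begin{proof}
Let \(\mathfrak q\) run over the primes of height one of \(S\) that vanish at \(\tilde p\). The ring \(\O\) is the intersection of the discrete valuation rings \(S_{\mathfrak q}\). The hypothesis means that \((L_{i})_{\mathfrak q}=(L_{i+1})_{\mathfrak q}\) for every \(\mathfrak q\). Since \(\nabla L_{i}\subset L_{i+1}\), the Leibniz rule shows that each \((L_{i})_{\mathfrak q}\) is stable under \(\nabla\). So is the \(\O\)-module
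\[
  F=\bigcap_{\mathfrak q}(L_{i})_{\mathfrak q}\subset V.
\]
It follows that \(\sigma(F)\) is an ideal of \(\O\) which contains \(P\) and is stable under \(\xi\). As \(\ord_{p}P\) is finite, some derivative \(\xi^{k}P\) does not vanish at \(\tilde p\). Hence there is \(f\in F\) with \(\sigma(f)=1\).

Let \(\det\) denote the determinant in the basis \(v_{0},\dotsc,v_{r-1}\). By the definition of \(\Delta_{i}\), the determinant of \(r\) elements of \((L_{i})_{\mathfrak q}\) lies in \(\Delta_{i}^{-1}S_{\mathfrak q}\). So the determinant of \(r\) elements of \(F\) lies in \(\Delta_{i}^{-1}\O\).

Now write \(v_{k}=(\xi^{k}P)f+u_{k}\) for \(0\leq k<r\), with \(u_{k}\in F\cap\ker\sigma\). The vectors \(u_{0},\dotsc,u_{r-1}\) lie in a hyperplane, so their determinant is zero. By multilinearity,
\[
  1=\det(v_{0},\dotsc,v_{r-1})=\sum_{k=0}^{r-1}(\xi^{k}P)\,\det(u_{0},\dotsc,u_{k-1},f,u_{k+1},\dotsc,u_{r-1}).
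\]
Multiplying by \(\Delta_{i}\) proves the lemma.
\end{proof}

\begin{proof}[Proof of {\upshape(A)}]
The form \(\Delta\) is the product of the \(J-r+1\) forms \(\Delta_{i+1}/\Delta_{i}\). If they all vanish at \(p\), then \(\mult_{p}\Delta\geq J-r+1\geq J-w+1\). Otherwise, Lemma~\ref{lem:regular} gives an index \(i\) with \(\ord_{p}\Delta_{i}\geq m_{p}-r+1\geq m_{p}-w\), and \(\Delta_{i}\) divides \(\Delta\).
\end{proof}

This completes the proof of Proposition~\ref{prop:key}.

\section{Multiplicity and Interpolation Estimates}

\subsubsection{Summation of the Hilbert function.}
Fix an integer \(s\geq1\) and set
\[
  \Err(x)=5sx+10\,e\,x^{3/2}.
\]

\begin{lemma}\label{lem:sum}
Let \(m\neq0\) be a weight with \(s(m)\leq s\), and let \(P\in I(m)\) be irreducible of degree \(D\). Apply Proposition~\ref{prop:key} with \(T=D\), and let \(\Delta^{(J)}\) be the form obtained for the value \(J\). Then
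\[
  \abs{m}\leq\frac{D^{2}}{2}+\Err(D)+e\sum_{J=w}^{w+\lfloor D/e\rfloor}\bigl(D-\deg\Delta^{(J)}-Je\bigr)_{+}.
\]
\end{lemma}

\begin{proof}
The forms \(P\) and \(\xi P\) are coprime, so in case (B2) one has \(\deg\Delta^{(J)}=D\). In both cases, therefore,
\[
  h_{m^{*}}(t)\leq\bigl(D-\deg\Delta^{(J)}-Je\bigr)_{+}
  \qquad\text{for }t\geq D+(J+2w)e.
\]
We use this bound for the first \(e\) such values of \(t\). For the last value of \(J\) one has \(Je\geq D\), so \(h_{m^{*}}\) vanishes from there on.

By Lemma~\ref{lem:hilbert}, the degrees \(t<D\) contribute at most \(D(D+1)/2\) to \(\abs{m^{*}}\), and the degrees \(D\leq t<D+3we\) contribute at most \(3weD\leq9eD^{3/2}\). Finally, \(\abs{m}\leq\abs{m^{*}}+5sD\).
\end{proof}

\subsubsection{Descent.}
Let \(\mathcal M\) be a set of weights, each supported on at most \(s\) points, such that \(m'\leq m\in\mathcal M\) implies \(m'\in\mathcal M\). Let \(\phi\) be a convex function on \([0,\infty)\) such that \(\phi(0)=0\) and \(\phi(x)-x^{2}/2\) is nondecreasing. Put \(\Phi=\phi+\Err\). Call a pair \((m,P)\) \textsl{excessive} if \(m\in\mathcal M\), if \(P\in I(m)\) is a nonzero form, and if \(\abs{m}>\Phi(\deg P)\).

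\begin{lemma}\label{lem:descent}
Let \((m,P)\) be an excessive pair for which \(D=\deg P\) is minimal. There is a finite set \(\mathcal K\) of positive integers and, for each \(k\in\mathcal K\), a nonzero form \(C_{k}\) of degree \(D_{k}<D\), such that
\begin{equation}\label{eq:descent1}
  \phi(D)-\frac{D^{2}}{2}<e\sum_{k\in\mathcal K}(D-D_{k}-ke)
\end{equation}
and such that the set \(\Pi_{k}=\{p:\mult_{p}C_{k}\geq k\}\) satisfies
\begin{equation}\label{eq:descent2}
  m(\Pi_{k})>\frac{D^{2}-D_{k}^{2}}{2}.
\end{equation}
In particular \(D_{k}\geq k\).
\end{lemma}

\begin{proof}
Clearly \(m\neq0\) and \(D\geq1\). Suppose that \(P=P_{1}P_{2}\) with nonconstant factors. Orders are additive, so we can write \(m=m_{1}+m_{2}\) with \(P_{i}\in I(m_{i})\). The function \(\Phi\) is convex and vanishes at \(0\), hence it is superadditive. By minimality, \(\abs{m}\leq\Phi(\deg P_{1})+\Phi(\deg P_{2})\leq\Phi(D)\), a contradiction. So \(P\) is irreducible, and Lemma~\ref{lem:sum} applies.

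Let \(\mathcal K\) be the set of the integers \(k=J-w+1\) for which \(D-\deg\Delta^{(J)}-Je>0\), and put \(C_{k}=\Delta^{(J)}\). Since \(k\leq J\) and \(\abs{m}>\Phi(D)\), we obtain \eqref{eq:descent1}.

Let \(k\in\mathcal K\). Then \(D-D_{k}>Je\geq w\). Let \(m'\) be the weight equal to \(0\) on \(\Pi_{k}\) and to \((m-w)_{+}\) elsewhere. By (A), we have \(C_{k}\in I(m')\). By minimality of \(D\), it follows that \(\abs{m'}\leq\Phi(D_{k})\). Consequently,
\[
  m(\Pi_{k})\geq\abs{m}-\abs{m'}-sw>\Phi(D)-\Phi(D_{k})-sw\geq\frac{D^{2}-D_{k}^{2}}{2},
\]
where the last step uses \(\Err(D)-\Err(D_{k})\geq5s(D-D_{k})\geq sw\). In particular \(\Pi_{k}\) is not empty, so \(D_{k}\geq k\).
\end{proof}

\subsubsection{The estimate for arbitrary jets.}
Take for \(\mathcal M\) the set of all weights supported on at most \(s\) points, and take
\[
  \phi(x)=\Bigl(1-\frac1{2\delta}\Bigr)x^{2}=\frac{x^{2}}{2}+\frac{e\,x^{2}}{2\delta}.
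\]
If an excessive pair existed, then \eqref{eq:descent1} and \(D_{k}\geq k\) would give
\[
  \frac{eD^{2}}{2\delta}<e\sum_{k\geq1}(D-k\delta)_{+}\leq e\int_{0}^{\infty}(D-u\delta)_{+}\,du=\frac{eD^{2}}{2\delta}.
\]
So there is none. This is the second assertion of the Main Theorem.

\subsubsection{An effective estimate for spread jets.}
We measure the concentration of a weight by
\[
  \Lambda(m)=\sup_{C}\frac{\sum_{p}m_{p}\mult_{p}C}{\deg C},
\]
where \(C\) runs over the nonconstant forms. It suffices to consider irreducible ones. The function \(\Lambda\) is nondecreasing and subadditive, and \(\Lambda(m)\leq\abs{m}\). For \(A>0\) and \(x\geq0\), put
\[
  \psi_{A}(x)=\int_{0}^{\infty}\Bigl(\min\Bigl(x,\frac Au\Bigr)-u\Bigr)_{+}du
  =
  \begin{cases}
    \frac12x^{2}&\text{if }x^{2}\leq A,\\[2pt]
    \frac12A\bigl(1+\log(x^{2}/A)\bigr)&\text{if }x^{2}\geq A.
  \end{cases}
\]
This function is nondecreasing in \(x\) and in \(A\). Moreover \(\psi_{A}(D)=o(D^{2})\) when \(A=o(D^{2})\).

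\begin{proposition}\label{prop:effective}
Let \(m\) be a weight with \(s(m)\leq s\) and \(e\Lambda(m)\leq A\), where \(A>0\). If \(I(m)_{D}\neq0\), then
\[
  \abs{m}\leq\frac{D^{2}}{2}+\psi_{A}(D)+5sD+10\,e\,D^{3/2}.
\]
\end{proposition}

\begin{proof}
Let \(\mathcal M\) be the set of the weights satisfying the two hypotheses, and let \(\phi(x)=x^{2}/2+\psi_{A}(x)\). The derivative \(\phi'(x)=x+\min(x,A/x)\) is nondecreasing, so \(\phi\) is convex. Suppose that an excessive pair exists, and apply Lemma~\ref{lem:descent}. For \(k\in\mathcal K\), inequality \eqref{eq:descent2} and the definition of \(\Lambda\) give
\[
  k\,(D-D_{k})\,D_{k}\leq k\,m(\Pi_{k})\leq\Lambda(m)\,D_{k}.
\]
As \(D_{k}\geq1\), we get \(D-D_{k}\leq\min(D,A/(ke))\). The integrand defining \(\psi_{A}\) is nonincreasing in \(u\), so \eqref{eq:descent1} yields
\[
  \psi_{A}(D)<e\sum_{k\geq1}\Bigl(\min\Bigl(D,\frac{A}{ke}\Bigr)-ke\Bigr)_{+}\leq\psi_{A}(D),
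\]
which is absurd.
\end{proof}

The next lemma relates \(\Lambda\) to the hypothesis of the Main Theorem.

\begin{lemma}\label{lem:Lambda}
Let \(N\geq1\), and suppose that \(m(C)\leq M\) for every curve \(C\) of degree at most \(N\). Then
\[
  \Lambda(m)\leq\max\Bigl(M,\ \frac{\abs{m}}{N}+\sqrt{M\abs{m}}\Bigr).
\]
\end{lemma}

\begin{proof}
Let \(C\) be irreducible of degree \(d\), with multiplicities \(\nu_{p}\leq d\). If \(d\leq N\), then \(\sum m_{p}\nu_{p}\leq dM\). Suppose \(d>N\). The genus formula gives \(\sum(\nu_{p}-1)_{+}^{2}\leq d^{2}\). Also \(m_{p}\leq M\), as one sees by taking a line through \(p\). By the Cauchy--Schwarz inequality,
\[
  \sum_{p}m_{p}\nu_{p}\leq\abs{m}+d\Bigl(\sum_{p}m_{p}^{2}\Bigr)^{1/2}\leq\abs{m}+d\sqrt{M\abs{m}}.
  \qedhere
\]
\end{proof}

\subsubsection{Injectivity and surjectivity for spread jets.}
Fix \(\delta\) and \(0<\varepsilon<\frac12\); larger values of \(\varepsilon\) follow. If the first assertion of the Main Theorem fails, there is a sequence of counterexamples \((\xi,m,D)\) with \(N\to\infty\). All asymptotic notation below refers to this sequence. Note that the constants in the estimates already proved depend on \(\xi\) only through \(\delta\).

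Write \(s=s(m)\). Since \(1\leq s\leq D/N\), we have \(D\to\infty\) and \(s=o(D)\). We also have \(\abs{m}=O(D^{2})\): this is assumed in the case of surjectivity, and it follows from the estimate for arbitrary jets when injectivity fails. By Lemma~\ref{lem:Lambda}, \(\Lambda(m)=o(D^{2})\).

If \(\ev_{m,D}\) is not injective, Proposition~\ref{prop:effective} gives \(\abs{m}\leq(\frac12+o(1))D^{2}\). So only finitely many terms of the sequence contradict the injectivity statement, and we may assume that \(\abs{m}\leq(\frac12-\varepsilon)D^{2}\) throughout.

Let \(m^{+}\) be the weight obtained by adding \(5D\) to \(m\) at each point of its support. Then
\[
  \abs{m^{+}}=\abs{m}+o(D^{2}),
  \qquad
  \Lambda(m^{+})=o(D^{2}),
  \qquad
  (m^{+}-5D)_{+}=m.
\]
Let \(P\) be a nonzero form of minimal degree \(d\) in \(I(m^{+})\). By the count of parameters,
\begin{equation}\label{eq:count}
  d^{2}\leq2\abs{m^{+}},
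\end{equation}
so that \(1\leq d\leq(1-\varepsilon/2)D\) eventually. Put \(J_{1}=\lfloor\varepsilon D/(8e)\rfloor\) and \(J_{2}=2J_{1}\). We apply Proposition~\ref{prop:key} to \(m^{+}\) and \(P\), with \(T=D\) and \(J\in\{J_{1},J_{2}\}\). For large \(D\) these values of \(J\) are admissible, and \(d+(J+2w)e\leq D\). Property (B) then bounds \(h_{m}(t)\) for all \(t\geq D\). Since \(h_{m}\geq0\), it also shows that \(\deg\Delta\leq d\).

Let \(\Pi\) be the set of points where \(\mult_{p}\Delta\geq J-w+1\). Then
\[
  m^{+}(\Pi)\leq\frac{\Lambda(m^{+})\,d}{J-w+1}=o(D^{2}).
\]
Let \(m'\) be equal to \(0\) on \(\Pi\) and to \((m^{+}-w)_{+}\) elsewhere. We have \(\abs{m'}=\abs{m^{+}}-o(D^{2})\), and \(\Delta\in I(m')\) by (A). Proposition~\ref{prop:effective} and \eqref{eq:count} now give
\[
  (\deg\Delta)^{2}\geq2\abs{m^{+}}-o(D^{2})\geq d^{2}-o(D^{2}).
\]
Hence \(d-\deg\Delta=o(D)\). For large \(D\) the right-hand side of (B1) is negative, so (B2) holds for both values of \(J\). In particular the form \(G_{J}=\gcd(P,\xi P,\dotsc,\xi^{J}P)\) has degree \(o(D)\), and eventually \(\deg G_{J_{1}}<J_{1}\).

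Let \(C\) be an irreducible factor of \(P\), of multiplicity \(a\). By minimality of \(d\), it vanishes at some point of the support of \(m\), so it does not divide \(\xi C\). Its multiplicity in \(\xi^{i}P\) is therefore \(a-i\) for \(0\leq i\leq a\), and its multiplicity in \(G_{J}\) is \((a-J)_{+}\). From \(\deg G_{J_{1}}<J_{1}\) we deduce \(a<J_{2}\). This holds for every factor, so \(G_{J_{2}}=1\).

For \(J=J_{2}\), statement (B2) now says that \(h_{m}(t)=0\) for all \(t\geq D\). By Lemma~\ref{lem:hilbert}, the map \(\ev_{m,D}\) is surjective. This contradiction ends the proof of the Main Theorem.

\subsubsection{A fixed set of points.}
It remains to deduce the statement given in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
The lower bound for \(c(\Sigma)\) is the count of parameters, and the bound \(1-1/(2\delta)\) is the estimate for arbitrary jets.

Suppose that a nonzero form of degree \(D\) has order at least \(\mu\) at each point of \(\Sigma\), and let \(m\) be the constant weight \(\mu\) on \(\Sigma\). For large \(D\), the estimate for arbitrary jets gives \(s\mu\leq D^{2}\). Hence
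\[
  e\Lambda(m)=\frac{e\,s\mu}{\omega(\Sigma)}\leq\alpha D^{2}.
\]
If \(\alpha\leq1\), Proposition~\ref{prop:effective} with \(A=\alpha D^{2}\) gives the second bound.

Finally, fix a compact piece of a non-algebraic leaf. For each \(N\), there is a bound \(M_{N}\) for the number of its points on a curve of degree at most \(N\). Indeed, no nonzero form vanishes identically on the leaf, so the number of zeros on the compact piece is locally bounded on the compact space \(\P(S_{N})\). Lemma~\ref{lem:Lambda}, applied to the constant weight \(1\) on \(\Sigma\), gives
\[
  \frac{1}{\omega(\Sigma)}\leq\max\Bigl(\frac{M_{N}}{s},\ \frac1N+\sqrt{\frac{M_{N}}{s}}\Bigr).
\]
Letting first \(s\) and then \(N\) tend to infinity, we see that \(\alpha\to0\), uniformly in the position of the points.
\end{proof}

\end{document}
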